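# The Almighty Arrow: Quantum Bunched Logic Is Second-Order Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity and the expressive power of the quantum model of the logic of Bunched Implications (BI) introduced by Zhou, Barthe, Hsu, Ying and Yu. Over a countable supply of qubits, validity is equivalent to true second-order arithmetic, and propositional formulas define exactly the analytical sets of quantum states. Ordinary implication is responsible: both results hold without separating connectives, and the logic is decidable without implication. Hardness also holds for formulas whose reading over classical bits is decidable. It follows that the model has no complete effective proof system, and that the restriction property behind the frame rule is undecidable. In contrast, we decide the fragment that describes independence and uniformity, with implications nested arbitrarily outside separating conjunctions.

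## I. Introduction

BI [2] has two implications. The multiplicative one, the magic wand, is the usual source of difficulty. It raises first-order separation logic to second-order strength [4], and it is used in the recent proof that BI is undecidable [5]. The ordinary implication $\to$ looks harmless by comparison. In the probabilistic model of BI [3], its truth depends only on the variables that it mentions.

Zhou et al. [1] interpreted BI over quantum states, with tensor product as separation. They observed that this *restriction property* fails for $\to$, because entanglement is monogamous. They therefore removed implications from the assertions of their Quantum Separation Logic (QSL), and proposed a modified semantics as an alternative. This leaves basic questions about the original model. Can it be axiomatised? Can we recognise the formulas with the restriction property? What can implication express?

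**Motivating Implication in Quantum Assertions:** An implication ranges over all extensions of the current state. A quantum extension is something extracted from a system that purifies the state. For example,
$$\mathbf D[r]\to \mathbf D[A]\ast\mathbf D[r]$$
says that any qubit $r$ obtainable from that system is independent of $A$. This is secrecy against an adversary who holds the rest of the world. The failure of $\phi\to\bot$ says that the adversary can achieve $\phi$. So a formula on a few qubits can constrain a system of unbounded dimension, by listing what it can and cannot do.

**Technical Challenges and Contributions:** We show that this ability is as strong as it could be.

1. **Complexity.** Validity is many-one equivalent to true second-order arithmetic (Theorem III.9). Quantifiers over real numbers come from implication. The integers come from a formula on four qubits, which forces four projections on the purifying system to sum to a scalar.
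2. **Expressiveness.** The definable sets of states are exactly the analytical ones (Theorem IV.1). The difficulty is that a formula cannot measure a state. We encode entire measurement procedures in single projections.
3. **Decidability.** The logic is decidable without $\to$, and over classical bits (Proposition V.1). It is also decidable for independence and uniformity, provided $\to$ does not occur under $\ast$ (Theorem V.2). Restriction still fails there, but quantum extensions can be combined after adding invertible noise.

**Applications:** No effective calculus is sound and complete for the model, and no decidable syntactic class captures the restriction property. On the other hand, weakest preconditions, distillability and LOCC convertibility are all expressible propositionally.

## II. Preliminaries

### A. Basics of Quantum Information

Fix a countably infinite set of qubit variables. A *register* is a finite set of variables. A *state* $\rho$ is a density operator on a register $\mathrm{dom}\,\rho$, and $\mathcal D(S)$ is the set of states on $S$. We write $\rho|_S$ for the marginal on $S\cap\mathrm{dom}\,\rho$. A state $\sigma$ *extends* $\rho$, written $\rho\preceq\sigma$, if $\rho$ is a marginal of $\sigma$.

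The *value* $p_a(\rho)$ is the probability that measuring $a$ in the computational basis gives 1. Thus $\langle Z_a\rangle=1-2p_a$.

A *purifier* of $\rho$ is a finite-dimensional system $R$ together with a pure state $\Psi$ on $\mathrm{dom}\,\rho$ and $R$ whose marginal is $\rho$. Purifiers are unique up to isometry. We use the following standard fact [17].

**Fact 1.** The extensions of $\rho$ by a register $B$ are exactly the states obtained from $\Psi$ by applying a channel from $R$ to $B$.

### B. Brief Review of Quantum BI

Formulas are built from atoms, $\top$ and $\bot$ by $\wedge,\vee,\to,\ast$ and $-\!\ast$. The atoms of [1] are:

- $\mathbf D[S]$, true if $S\subseteq\mathrm{dom}\,\rho$;
- $\mathbf U[S]$, true if moreover $\rho|_S$ is maximally mixed;
- a projection $P$ on $S$, true if $S\subseteq\mathrm{dom}\,\rho$ and $\rho|_S$ is supported in $P$.

To make formulas finite objects, we take projections to be *rational*, with entries in $\mathbb Q(i)$. The connectives $\wedge,\vee$ are interpreted pointwise, and:

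- $\rho\models\phi\to\psi$ iff every $\sigma\succeq\rho$ satisfying $\phi$ satisfies $\psi$;
- $\rho\models\phi\ast\psi$ iff $\rho\succeq\sigma\otimes\sigma'$ for some $\sigma\models\phi$ and $\sigma'\models\psi$;
- $\rho\models\phi-\!\!\ast\,\psi$ iff $\rho\otimes\sigma\models\psi$ for every $\sigma\models\phi$ with domain disjoint from that of $\rho$.

Satisfaction is preserved by extension. Hence a formula is *valid* (true at all states) iff it holds at the state with empty domain.

Put $\neg\phi\triangleq\phi\to\bot$. We say that $\rho$ *admits* $\phi$ if some extension satisfies $\phi$, that is, if $\rho\not\models\neg\phi$. The formula $\mathrm{Ind}(A,B)\triangleq\mathbf D[A]\ast\mathbf D[B]$ says that the marginal on $AB$ is a product. For a Boolean condition $\beta$, we write $[\beta]$ for the corresponding diagonal projection.

We use two sublanguages.

- $\mathcal L_{\rm int}$ has neither $\ast$ nor $-\!\ast$.
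- $\mathcal L_{\rm bool}$ has no $-\!\ast$, has only diagonal projections, and uses $\ast$ only in $\mathrm{Ind}$.

The *classical model* has the same clauses, with diagonal states and diagonal projections only.

### C. Second-Order Arithmetic

A relation on the reals is *analytical* if it is first-order definable without parameters in $(\mathbb R,+,\times,\mathbb N)$. The theory of this structure is many-one equivalent to true second-order arithmetic [16]. A set of states on $S$ is analytical if the corresponding set of tuples of matrix entries is.

## III. Arithmetic in Quantum BI

We represent a number in $[0,1]$ as the value of a qubit. All proofs are given in the appendices.

### A. Quantifiers from Implication

**Definition III.1.** Let $Y,W$ be disjoint registers, called the *arguments* and the *work variables*. A state is *ready* if it contains $Y$, avoids $W$, and commutes with $Z_a$ for every $a\in Y$. A formula $\phi$ with variables in $Y\cup W$ *tests* $\theta\subseteq[0,1]^Y$ if, for all ready $\rho$,
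$$\rho\models\phi\iff (p_a(\rho))_{a\in Y}\in\theta .$$

A ready state may contain other qubits, correlated with $Y$. A test remains a test when we rename variables, enlarge $W$, or add dummy arguments.

An implication also ranges over extensions that are not ready. To discard these, choose $w\in W$ and put
$$\mathrm{Stop}\triangleq\bigvee_{v\in W}\mathbf D[v]\ \vee\ \bigvee_{a\in Y}\neg[a=w].$$

**Proposition III.1.** *In each of $\mathcal L_{\rm int}$ and $\mathcal L_{\rm bool}$, the testable relations are effectively closed under Boolean operations and quantification over $[0,1]$.*

### B. Three Basic Relations

Let $\Sigma$ be the set of reals $\alpha$ such that four orthogonal projections on some nonzero finite-dimensional space sum to $\alpha I$. The next lemma is due to Kruglyak, Rabanovich and Samoilenko [8]. We include a short proof.

**Lemma III.2.** $\Sigma\cap[0,2)=\{2-2/n: n\ge1\}$.

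Consider the following relations on $[0,1]$:
$$\mathrm{Avg}(x,y,z):\ x+y=2z,\qquad \mathrm{Sq}(x,y):\ x^2\le y,\qquad \mathrm{Dis}(x):\ 4x\in\Sigma .$$

**Proposition III.3.** *Every polynomial equation with integer coefficients is first-order definable over $[0,1]$ from $\mathrm{Avg}$ and $\mathrm{Sq}$. With $\mathrm{Dis}$ added, every analytical relation on $[0,1]$ is definable. Both translations are effective.*

### C. Linear Constraints as Projections

A projection can assert that a state is the output of a fixed isometry. We choose an isometry that performs a random measurement and records the result.

**Lemma III.4.** *Let $Y,T,O$ be disjoint registers and $\Pi$ a rational projection on $OT$. Let $H_1,\dots,H_m$ be rational Hermitian operators on $YT$ that commute with each $Z_a$, $a\in Y$. There are fresh registers $C,G$ and an isometry $\Gamma$ from $YT$ to $YTCG$ with the following properties.*

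1. *$\Gamma=\sum_u|u\rangle\langle u|_Y\otimes\Gamma_u$, and the projection $\Gamma\Pi\Gamma^\dagger$ is rational.*
2. *For a state $\tau$ on $YT$ and any further system $R$, the marginal of $\Gamma\tau\Gamma^\dagger$ on $CR$ is $(I_C/\dim C)\otimes\tau|_R$ iff $\mathrm{tr}_{YT}(H_i\tau)=0$ for all $i$.*
3. *The states satisfying $\mathrm{Lin}\triangleq\Gamma\Pi\Gamma^\dagger\wedge\mathbf U[C]$ are exactly the states $\Gamma\tau\Gamma^\dagger$ with $\tau\models\Pi$ and $\mathrm{tr}(H_i\tau)=0$ for all $i$.*
4. *Suppose $\rho\preceq\tau$, where $\rho$ contains $Y$ and avoids $T$, and suppose $\tau|_{\mathrm{dom}\,\rho\,\cup\, T}$ commutes with each $Z_a$, $a\in Y$. Then $\rho\preceq\Gamma\tau\Gamma^\dagger$.*

Unless specified otherwise, $O$ is empty and $\Pi=I$. By (1), $\Gamma$ preserves the values of $Y$.

**Proposition III.5.** *$\mathrm{Avg}$ and $\mathrm{Sq}$ are testable in both languages.*

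### D. Integers from Monogamy

Fix a qubit $r$ and put
$$\mathrm{Blind}(A)\triangleq\mathbf U[A]\wedge(\mathbf U[r]\to\mathbf U[Ar]).$$

**Lemma III.6.** *Let $\sigma$ contain $A$ and avoid $r$, and let $R$ be its purifier. Then $\sigma\models\mathbf D[r]\to\mathrm{Ind}(A,r)$ iff $A$ and $R$ are in a product state. Moreover, $\sigma\models\mathrm{Blind}(A)$ iff, in addition, $A$ is maximally mixed.*

Let $x$ be a two-qubit register with basis states numbered $1,\dots,4$, and let $\mathrm{Guess}_j\triangleq[x=j\Rightarrow r=a]$. Call $\sigma$ *guessing* if it contains $x$ and $a$, avoids $r$, and admits each $\mathrm{Guess}_j$. In words, the purifier can recover $a$ once it is told $x$.

Let $\omega$ be the state of the purifier. Let $\omega_{j,u}$ be its subnormalised state when $x=j$ and $a=u$.

**Lemma III.7.**

1. *If $\sigma$ is guessing, $\omega_{j,0}+\omega_{j,1}=\omega/4$ for all $j$, and $\sum_j\omega_{j,1}=p_a\,\omega$, then $\mathrm{Dis}(p_a)$.*
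2. *Let $\rho$ contain $a$, commute with $Z_a$, avoid $x$ and $r$, and satisfy $\mathrm{Dis}(p_a)$. Then $\rho$ has a guessing extension in which $x$ is maximally mixed, and whose purifier is in a product state with $x$ and, separately, with $\mathrm{dom}\,\rho$. The added variables other than $x$ can be chosen outside any given finite set.*

The four guesses need not be possible simultaneously. This is what allows non-integer points of $\Sigma$. Define
$$N(\chi)\triangleq\big(\mathrm{Blind}(x)\wedge\chi\big)\to\Big(\mathbf D[r]\vee\bigvee_{j=1}^4\neg\mathrm{Guess}_j\Big).$$

**Proposition III.8.** *The formula $N(\mathbf D[r]\to\mathrm{Ind}(a,r))$ tests the complement of $\mathrm{Dis}$. The relation $\mathrm{Dis}$ is testable in both languages.*

**Example III.1.** This formula has four variables. It is valid classically, because a bit of $x$ can always be copied into $r$. In the quantum model, for $p<1/2$, it fails at the state $\mathrm{diag}(1-p,p)$ of $a$ exactly when $p=\frac12-\frac1{2n}$ for an integer $n\ge 1$.

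### E. Complexity of Validity

**Theorem III.9.** *Validity in quantum BI is many-one equivalent to true second-order arithmetic. The same holds for $\mathcal L_{\rm int}$ and for $\mathcal L_{\rm bool}$.*

In particular, no sound and complete proof system has a recursively enumerable set of theorems. Validity even depends on set theory. The statement "every real is constructible" is a sentence of second-order arithmetic, so some formula has its validity independent of ZFC, if ZFC is consistent.

## IV. Expressiveness and the Restriction Property

### A. Definable Sets of States

A formula $\phi$ *defines* the set $\{\rho\in\mathcal D(S):\rho\models\phi\}$. Its variables outside $S$ play the role of bound variables.

**Theorem IV.1.** *A subset of $\mathcal D(S)$ is definable iff it is analytical. Every such set is definable in $\mathcal L_{\rm int}$.*

Distillability and convertibility by finite-round LOCC are stated by quantifying over integers and finite tuples of matrices. They are therefore definable.

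The semantic function of a terminating quantum **while**-program over $S$ with algebraic gates and measurements is also analytical. Images and preimages of definable sets under it are thus definable. On $\mathcal D(S)$, the assertion language is expressive in the sense of Cook [19].

### B. Restriction Property

A formula $\phi$ is *restrictive* if $\rho\models\phi$ implies $\rho|_{\mathrm{free}(\phi)}\models\phi$, where $\mathrm{free}(\phi)$ is its set of variables. The frame rule of QSL relies on this property.

**Corollary IV.2.** *The set of restrictive formulas is many-one equivalent to true second-order arithmetic.*

## V. Decidable Fragments

### A. Formulas with Restriction

For a register $F$, let $\models_F$ be satisfaction in the model containing only the states with domain inside $F$.

**Proposition V.1.** *Let $F\supseteq\mathrm{free}(\phi)$. If $\phi$ contains no $\to$, or if the model is classical, then $\rho\models\phi$ iff $\rho|_F\models_F\phi$. In both cases validity and entailment are decidable, and definable sets are semialgebraic.*

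Together with Theorem III.9, this classifies the fragments obtained by choosing connectives. A fragment with $\wedge,\vee,\bot$ is decidable iff it omits $\to$.

### B. Independence and Uniformity

Call a formula *flat* if no $\to$ occurs in the scope of $\ast$. Every formula of $\mathcal L_{\rm bool}$ is flat.

**Theorem V.2.** *Validity is decidable for flat formulas whose atoms are of the forms $\mathbf D[S]$ and $\mathbf U[S]$.*

This fragment contains $\mathrm{Blind}$ and the secrecy formula of the Introduction. Its atoms cannot detect invertible depolarising noise on individual qubits. After enough noise, positivity no longer constrains what a purifier can produce. The purifier can then be replaced by a subspace of a fixed vector space.

| Formulas | Model | Validity |
|---|---|---|
| without $\to$ | quantum | decidable |
| flat, atoms $\mathbf D,\mathbf U$ only | quantum | decidable |
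| $\mathcal L_{\rm bool}$ | classical | decidable |
| $\mathcal L_{\rm bool}$ | quantum | second-order arithmetic |
| $\mathcal L_{\rm int}$ | quantum | second-order arithmetic |

## VI. Discussion and Related Work

### A. Scope of the Results

Our lower bounds use the unbounded supply of variables. They also evaluate formulas at states lacking some of the variables mentioned. They do not affect the side conditions of QSL, which are entailments between implication-free formulas and are decidable by Proposition V.1. What they show is that some limitation on implication, such as those adopted in [1], is unavoidable for an effective complete calculus. The definitions given by Theorem IV.1 use coding and are not intended as practical specifications.

### B. Related Work

The closest analogue is the "almighty wand" theorem of Brochenin, Demri and Lozes [4], from which our title is borrowed. It uses first-order quantifiers and the wand, whereas $\mathcal L_{\rm int}$ has neither. Undecidability is known for Boolean BI and propositional separation logic [6], [7], and for BI [5]. Those results concern formulas with uninterpreted propositional letters, and do not determine the theory of this model with its concrete atoms.

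Li [12] interprets first-order arithmetic in the theory of probabilistic independence, by quantifying over random variables of unbounded range. Fritz [13] proves that implications between equations of quantum logic are undecidable. Su, Zhou, Feng and Ying [14] obtain a relatively complete program logic from a different, subspace-valued interpretation of BI.

Several of our ingredients have precedents. Sums of projections [8] were applied to quantum correlations by Dykema, Paulsen and Prakash [9] and by Mančinska, Prakash and Schafhauser [10]. Lemma III.7 adapts that idea through the correspondence between Bell scenarios and communication with obliviousness constraints, which Wright and Farkas [11] use to transfer undecidability results. The classical half of Proposition V.1 is essentially the restriction lemma of [3]. That noise makes quantum operations compatible is well known [18]. Here we use its invertibility to preserve the truth of nested formulas.

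## VII. Conclusion

Ordinary implication over qubit states has exactly the strength of second-order arithmetic, while a substantial fragment for independence and uniformity is decidable. Three questions remain open.

(1) Does Theorem V.2 extend to formulas that are not flat? An implication under $\ast$ can depend on how the unmentioned qubits split, which our abstraction forgets.

(2) Our encodings use exact equalities. What is the complexity when independence and support conditions hold only up to an error?

(3) Is there a natural complete calculus for the fragment of Theorem V.2?

---

# Supplementary Material and Deferred Proofs

## Appendix A. Deferred Proofs for Section III

### Proof of Proposition III.1

Let $\rho$ contain $a$ and avoid $w$, and let $P_u$ project onto $a=u$. We claim that
$$\rho\text{ admits }[a=w]\iff\rho\text{ commutes with }Z_a. \tag{1}$$
If $\rho$ commutes with $Z_a$, take the extension $\sum_uP_u\rho P_u\otimes|u\rangle\langle u|_w$. Conversely, if $\sigma\succeq\rho$ satisfies $[a=w]$, then tracing out $w$ annihilates $P_0\sigma P_1$. Hence $P_0\rho P_1=0$.

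By (1), a state containing $Y$ satisfies $\mathrm{Stop}$ iff it is not ready. Conjunction and disjunction of tests give intersection and union. Now let $\phi$ test $\theta$.

*Complement.* The formula $\phi\to\mathrm{Stop}$ tests the complement. Indeed, let $\rho$ be ready. If its values lie in $\theta$, then $\rho$ itself refutes the implication. Otherwise every ready extension has the same values and fails $\phi$, and every other extension satisfies $\mathrm{Stop}$.

*Quantifier.* For $a\in Y$, the formula $\mathbf D[a]\to(\phi\vee\mathrm{Stop})$ tests $\forall a\,\theta$, with arguments $Y\setminus\{a\}$ and work variables $W\cup\{a\}$. Let $\rho$ be ready for these. If $\forall a\,\theta$ holds, each extension containing $a$ is either not ready for $\phi$ or satisfies $\phi$. If $\theta$ fails when $a$ has value $t$, then $\rho\otimes\mathrm{diag}(1-t,t)_a$ is ready for $\phi$ and refutes the implication.

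These constructions stay within each language. ∎

### Proof of Lemma III.2

Let $\delta=2-\alpha\in(0,2]$ and suppose $\sum_jQ_j=\alpha I$. Put $S_j=2Q_j-I$ and
$$A=\tfrac12(S_1+S_2),\qquad B=\tfrac12(S_1-S_2).$$
Then $AB=-BA$ and $A^2+B^2=I$. So the spectrum of $A$ lies in $[-1,1]$, and its part in $(-1,1)$ is symmetric about 0. The same holds for $\frac12(S_3+S_4)=-\delta I-A$.

Thus every eigenvalue $\lambda$ of $A$ lies in $[-1,1-\delta]$, and:

- $-\lambda$ is an eigenvalue unless $\lambda=-1$;
- $-2\delta-\lambda$ is an eigenvalue unless $\lambda=1-\delta$.

Composing these maps, $\lambda-2\delta$ is an eigenvalue unless $\lambda\in\{-1,-1+\delta\}$. Likewise $\lambda+2\delta$ is an eigenvalue unless $\lambda\in\{1-\delta,1-2\delta\}$. Descending and ascending from any eigenvalue gives $\lambda+1\in\delta\mathbb Z$ and $1-\lambda\in\delta\mathbb Z$. Therefore $2/\delta$ is a positive integer.

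Conversely, let $\delta=2/n$ and $A=\mathrm{diag}(-1+k\delta)_{0\le k<n}$. Its spectrum is simple, and is symmetric after removing $-1$. On an orthonormal eigenbasis define
$$Bf_\lambda=\sqrt{1-\lambda^2}\,f_{-\lambda},\qquad Bf_{-1}=0 .$$
Then $A\pm B$ are Hermitian involutions with mean $A$. The operator $-\delta I-A$ has the same spectrum, so it too is the mean of two Hermitian involutions. The four involutions sum to $-2\delta I$. Their positive spectral projections sum to $(2-\delta)I$. ∎

### Proof of Proposition III.3

We have $y\le y'$ iff $\forall x\,(\mathrm{Sq}(x,y)\Rightarrow\mathrm{Sq}(x,y'))$. This defines equality, so repeated arguments can be eliminated. It also defines 0, 1 and squaring. Multiplication follows from
$$xy=z\iff\Big(\frac{x+y}2\Big)^2=\frac12\Big(\frac{x^2+y^2}2+z\Big).$$
After moving terms and padding with zeros, any integer polynomial equation equates two averages of $2^k$ monomials. It is therefore definable.

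Represent a real $\xi$ by any triple in $[0,1]^3$ with $z>0$ and $\xi=(x-y)/z$. Equality, addition, multiplication, and equality with an element of $[0,1]$ become polynomial equations. By Lemma III.2, $\xi$ is a positive integer iff $\xi(1-2p)=1$ for some $p<1/2$ with $\mathrm{Dis}(p)$. This interprets $(\mathbb R,+,\times,\mathbb N)$ as required. ∎

### Proof of Lemma III.4

Repeat operators so that $m$ is a power of two. Each $H_i$ is a rational combination of Pauli strings having only $I$ or $Z$ on $Y$. Rescale so that all coefficients are even integers, and add pairs $I,-I$. We may then assume
$$H_i=\sum_{l=1}^{\ell}P_{il},$$
where the $P_{il}$ are signed strings of this kind and $\ell$ is a common power of two. Define
$$\Gamma=\frac1{\sqrt{m\ell}}\sum_{i,l}\sum_{v\in\{0,1\}}\frac{I+(-1)^vP_{il}}2\otimes|i,v\rangle_C\,|i,l\rangle_G .$$
This is an isometry satisfying (1).

Tracing out $G$ removes cross terms in $(i,l)$, and tracing out $YT$ removes cross terms in $v$. The marginal on $CR$ is therefore
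$$\frac1{2m}\sum_{i,v}|i,v\rangle\langle i,v|\otimes\Big(\tau|_R+\frac{(-1)^v}{\ell}\,\mathrm{tr}_{YT}(H_i\tau)\Big),$$
which proves (2).

A state $\sigma$ satisfies $\Gamma\Pi\Gamma^\dagger$ iff $\sigma=\Gamma\tau\Gamma^\dagger$ with $\tau\models\Pi$; take $\tau=\Gamma^\dagger\sigma\Gamma$. So (3) follows from (2) with trivial $R$.

In (4), the stated marginal is block diagonal in the values $u$ of $Y$. On block $u$, the map $\Gamma$ is an isometry acting only on $T$. Tracing out $TCG$ gives back $\rho$. ∎

### Proof of Proposition III.5

For each relation we give a formula that a ready state admits iff the relation holds. Its negation tests the complement, and Proposition III.1 applies.

*The language $\mathcal L_{\rm int}$.* For $\mathrm{Avg}(a,b,c)$, take $\mathrm{Lin}$ with $T$ empty and $H=Z_a+Z_b-2Z_c$. Lemma III.4(3),(4) applies with $\tau=\rho$.

For $\mathrm{Sq}(a,b)$, take two qubits $T$. Let the $H_i$ impose on $\kappa=\tau|_T$ the conditions
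$$2\kappa_{00,00}=1,\qquad 2\kappa_{01,01}=p_b,\qquad 2\,\mathrm{Re}\,\kappa_{00,01}=p_a .$$
Positivity of $\kappa$ gives $p_a^2\le p_b$. Conversely, if $p_a^2\le p_b$, use $\tau=\rho\otimes\kappa$ with
$$\kappa=\tfrac12\begin{pmatrix}1&p_a\\p_a&p_b\end{pmatrix}\oplus\tfrac{1-p_b}2\oplus0 .$$

*The language $\mathcal L_{\rm bool}$.* Let $k$ be a fresh two-qubit register and $s$ a fresh qubit. Let $\beta$ say that $s$ equals $a$, $b$, $1-c$ or $1-c$, according as $k=1,2,3$ or $4$. Put
$$M(a,b,c)\triangleq\mathbf U[k]\wedge\mathrm{Ind}(k,\{a,b,c\})\wedge[\beta]\wedge\mathbf U[s],$$
where $a=b$ is allowed. The first three conjuncts give $p_s=(p_a+p_b+2-2p_c)/4$. So $M$ implies $\mathrm{Avg}$.

For $\mathrm{Sq}$ use
$$M(a,a,a')\wedge\mathrm{Ind}(a,a')\wedge[a\wedge a'\Rightarrow e]\wedge M(e,e,b),$$
with separate work variables in the two copies of $M$. This implies $p_b=p_e\ge p_ap_{a'}=p_a^2$.

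Conversely, a ready state is block diagonal in its arguments. We can therefore extend it by arbitrary random functions of them, and the marginal on the arguments and the new variables is diagonal. Choose each $k$ independently and uniformly, and compute $s$ by $\beta$. For $\mathrm{Sq}$, first choose $a'$ independently with value $p_a$, and choose $e\ge a\wedge a'$ with value $p_b$. ∎

### Proof of Lemma III.6

If $A$ and $R$ are in a product state, then by Fact 1 so are $A$ and $r$ in every extension containing $r$. This gives both "if" directions.

Conversely, let $X$ be Hermitian on $R$ with $\|X\|\le1$ and $\mathrm{tr}(\omega X)=0$. Measure $\{(I+X)/2,(I-X)/2\}$ and record the result in $r$. This extension satisfies $\mathbf U[r]$. Either hypothesis now makes $r$ independent of $A$, so $\mathrm{tr}_R(X\,\Psi|_{AR})=0$. Such operators $X$, together with $I$, span all Hermitian operators on $R$. Hence $\Psi|_{AR}=\sigma|_A\otimes\omega$. ∎

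### Proof of Lemma III.7

(1) Restrict $R$ to the support of $\omega$. By Fact 1, admitting $\mathrm{Guess}_j$ gives an operator $0\le E_j\le I$ on $R$ with
$$\mathrm{tr}(E_j\omega_{j,0})=0=\mathrm{tr}\big((I-E_j)\omega_{j,1}\big).$$
So $\omega_{j,0}$ and $\omega_{j,1}$ have orthogonal supports. Let $Q_j$ project onto the support of $\omega_{j,1}$. Then $Q_j\omega/4=\omega_{j,1}$. Summing over $j$ and cancelling $\omega$ gives $\sum_jQ_j=4p_aI$.

(2) Let $\sum_jQ_j=4p_aI$ on $R=\mathbb C^n$. Put $Q_j^1=Q_j$ and $Q_j^0=I-Q_j$. Write
$$\rho=\sum_u\pi_u\,|u\rangle\langle u|_a\otimes\rho_u,\qquad \pi_1=p_a,\quad \pi_0=1-p_a .$$
Purify each $\rho_u$ to $|\varphi_u\rangle$ using a common additional system. Let $|\Phi\rangle$ be maximally entangled on $RR'$, and let $K$ be a further register. Consider
$$|\Psi\rangle=\frac12\sum_{j,u}|j\rangle_x\,|u\rangle_a\,|\varphi_u\rangle\,|j,u\rangle_K\,(Q_j^u\otimes I)|\Phi\rangle_{RR'} .$$
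Store all the additional systems except $R$ in fresh qubits, and let $\sigma$ be the marginal obtained by tracing out $R$.

Tracing out $K$ removes all cross terms. The marginal of $\Psi$ on $x$, $\mathrm{dom}\,\rho$ and $R$ is
$$\sum_{j,u}|j\rangle\langle j|\otimes|u\rangle\langle u|\otimes\rho_u\otimes\frac{Q_j^u}{4n}.$$
Since $\sum_jQ_j^u=4\pi_uI$, the marginal on $\mathrm{dom}\,\rho$ and $R$ is $\rho\otimes I/n$. Since $Q_j^0+Q_j^1=I$, the marginal on $xR$ is $I/4\otimes I/n$. Finally, measuring $Q_j$ on $R$ and recording the result in $r$ achieves $\mathrm{Guess}_j$. ∎

### Proof of Proposition III.8

A state containing $a$ fails $N(\chi)$ iff it has a guessing extension satisfying $\mathrm{Blind}(x)\wedge\chi$. By Lemma III.6, in such an extension $\omega_{j,0}+\omega_{j,1}=\omega/4$ for every $j$.

*The language $\mathcal L_{\rm bool}$.* Take $\chi=\mathbf D[r]\to\mathrm{Ind}(a,r)$. By Lemma III.6, $\chi$ implies $\sum_j\omega_{j,1}=p_a\omega$. So if a ready state fails $N(\chi)$, then $\mathrm{Dis}(p_a)$ holds by Lemma III.7(1). The converse follows from Lemmas III.7(2) and III.6.

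*The language $\mathcal L_{\rm int}$.* Here we replace independence by the purity of an auxiliary qubit $t$. Take $\mathrm{Lin}$ with
$$Y=\{a,b\},\qquad T=\{t\},\qquad H_1=Z_t-Z_a,\qquad H_2=X_t-Z_b,$$
and let $\chi=\mathrm{Lin}\wedge\mathrm{Blind}(C)$. Let $\rho$ be ready for the arguments $a,b$, and assume
$$(1-2p_a)^2+(1-2p_b)^2=1. \tag{2}$$
We show that $\rho\not\models N(\chi)$ iff $\mathrm{Dis}(p_a)$.

Suppose $\sigma$ is a guessing extension satisfying $\mathrm{Blind}(x)\wedge\chi$. Then $\sigma=\Gamma\tau\Gamma^\dagger$, and a purification $\Psi$ of $\tau$ gives the purification $\Gamma\Psi\Gamma^\dagger$ of $\sigma$. By Lemmas III.6 and III.4(2),
$$\mathrm{tr}_{abt}\big(H_i\,\Psi|_{abtR}\big)=0\qquad(i=1,2).$$
Taking traces and using (2), the Bloch vector of $t$ in $\tau$ has length one. So $t$ is pure, and is in a product state with $R$. The equation for $H_1$ now reads
$$\mathrm{tr}_a\big(Z_a\,\Psi|_{aR}\big)=(1-2p_a)\,\omega .$$
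Since $\Gamma$ commutes with $Z_a$, this says that $\sum_j\omega_{j,1}=p_a\omega$ for $\sigma$. Lemma III.7(1) gives $\mathrm{Dis}(p_a)$.

Conversely, assume $\mathrm{Dis}(p_a)$. Take the extension from Lemma III.7(2), avoiding $t,C,G$. Tensor it with the pure state of $t$ having Bloch vector $(1-2p_b,\,0,\,1-2p_a)$, and apply $\Gamma$. The result extends $\rho$ by Lemma III.4(4).

Before $\Gamma$ is applied, $R$ is in a product state with $abt$ and both $H_i$ have mean zero. So the result satisfies $\chi$, by Lemmas III.4 and III.6. Moreover, $\Gamma$ commutes with $Z_a$ and acts on neither $x$ nor $R$. The result is therefore still guessing and satisfies $\mathrm{Blind}(x)$.

By Propositions III.1, III.3 and III.5, the failure of (2) is testable. The disjunction of that test with $N(\chi)$ tests the relation "(2) fails or $\mathrm{Dis}(p_a)$ fails". For every $p_a$ there is a $p_b$ satisfying (2). Quantifying universally over $b$ and taking the complement gives a test for $\mathrm{Dis}$. ∎

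### Proof of Theorem III.9

By Propositions III.1, III.3, III.5 and III.8, every analytical relation on $[0,1]$ is effectively testable in both languages. In particular, a sentence about $(\mathbb R,+,\times,\mathbb N)$ yields a test without arguments. The state with empty domain is ready for it. So the test is valid iff the sentence is true.

For the upper bound, code each state by a real number. Extension, tensor product and satisfaction of atoms are analytical in the codes. The satisfaction clauses then translate each formula effectively into a definition, in $(\mathbb R,+,\times,\mathbb N)$, of the states satisfying it. ∎

## Appendix B. Deferred Proofs for Section IV

### Proof of Theorem IV.1

Definable sets are analytical, by the translation just given. For the converse, let $\mathcal X\subseteq\mathcal D(S)$ be analytical. The case $S=\emptyset$ is trivial.

For each non-identity Pauli string $P$ on $S$, take a fresh qubit $a_P$, and let $Y$ be the set of these qubits. The numbers
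$$t_P(\rho)=\tfrac12\big(1-\mathrm{tr}(P\rho)\big)$$
determine $\rho$. Let $\phi\in\mathcal L_{\rm int}$ test $\{(t_P(\rho))_P:\rho\in\mathcal X\}$, with arguments $Y$ and work variables outside $S$. Let $\mathrm{Stop}$ be its associated formula.

Apply Lemma III.4 with $O=S$ and $T=S'$, a fresh copy of $S$. Take $\Pi=(I+\mathrm{SWAP}_{SS'})/2$ and $H_P=P_{S'}-Z_{a_P}$. We claim that
$$\mathbf D[Y]\to\big(\phi\vee\mathrm{Stop}\vee\neg\mathrm{Lin}\big)$$
defines $\mathcal X$.

Let $\rho\in\mathcal X$. Suppose an extension $\sigma$ contains $Y$ and satisfies neither $\mathrm{Stop}$ nor $\neg\mathrm{Lin}$. Then $\sigma$ is ready, and it has an extension $\Gamma\tau\Gamma^\dagger\models\mathrm{Lin}$. Since $\tau\models\Pi$, the marginals of $\tau$ on $S'$ and $S$ agree. The latter is $\rho$. The constraints $H_P$ give $p_{a_P}(\sigma)=t_P(\rho)$, so $\sigma\models\phi$.

Now let $\rho\notin\mathcal X$, and put
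$$\sigma=\rho\otimes\bigotimes_P\mathrm{diag}\big(1-t_P(\rho),\,t_P(\rho)\big)_{a_P}.$$
This state is ready and fails $\phi$. If $\rho=\sum_i\lambda_i|e_i\rangle\langle e_i|$ is a spectral decomposition, then $\sum_i\sqrt{\lambda_i}\,|e_i\rangle|e_i\rangle$ is a symmetric purification on $SS'$. Let $\tau$ be its tensor product with $\sigma|_Y$. By Lemma III.4(3),(4), $\sigma$ admits $\mathrm{Lin}$. Hence $\sigma$ refutes the implication. ∎

### Proof of Corollary IV.2

The upper bound follows as in Theorem III.9. For hardness, let $\phi$ test a given sentence, and take $q,w,e$ outside its work variables. Consider
$$\psi=\phi\vee\neg[q=w].$$
If the sentence is true, then $\psi$ is valid and hence restrictive.

Suppose it is false. By (1), a Bell state on $qe$ satisfies $\neg[q=w]$, and hence $\psi$. Its restriction to $\mathrm{free}(\psi)$ is $I_q/2$. This state admits $[q=w]$. It is also ready for $\phi$, so it fails $\phi$. Thus $\psi$ is not restrictive. ∎

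## Appendix C. Deferred Proofs for Section V

### Proof of Proposition V.1

We use induction on $\phi$. Atoms and lattice connectives are immediate.

For $\ast$, a product marginal $\sigma\otimes\sigma'$ of $\rho$ restricts to the product marginal $\sigma|_F\otimes\sigma'|_F$ of $\rho|_F$. Conversely, a product marginal of $\rho|_F$ is one of $\rho$.

For $-\!\ast$, we have $(\rho\otimes\sigma)|_F=\rho|_F\otimes\sigma|_F$. As $\sigma$ ranges over states disjoint from $\rho$, its restriction ranges over all states inside $F$ that are disjoint from $\rho|_F$.

For $\to$ in the classical model, an extension of $\rho$ restricts to an extension of $\rho|_F$. Conversely, write $\rho=\rho(u,e)$, with $u$ the values in $F$. An extension $\tau(u,v)$ of $\rho|_F$ inside $F$ is the restriction of the extension
$$\tau(u,v)\,\rho(u,e)/\rho(u)$$
of $\rho$, where the value is zero if $\rho(u)=0$.

Finally, $\models_F$ quantifies only over matrices of bounded size. It translates effectively into the first-order theory of the real field, which is decidable and has quantifier elimination [15]. ∎

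### Proof of Theorem V.2

Fix the register $F$ of variables of the formula. For $A\subseteq F$, let $\mathrm H(A)$ be the real space of Hermitian operators on $A$.

**Step 1: an abstract model.** A *point* is a triple $(A,\tau,M)$. Here $A\subseteq F$, the operator $\tau\in\mathrm H(A)$ has trace one, and $M\subseteq\mathrm H(A)$ is a subspace containing $\tau$. We do not require $\tau$ to be positive. Define
$$(A,\tau,M)\sqsubseteq(AB,\tau',M')\iff \mathrm{tr}_B\,\tau'=\tau\ \text{ and }\ M'\subseteq M\otimes\mathrm H(B).$$
The product of points with disjoint registers is $(AB,\tau\otimes\tau',M\otimes M')$.

Interpret the atoms using $A$ and $\tau$, the implication using $\sqsubseteq$, and the wand using products. A point satisfies $\phi\ast\psi$ if there are disjoint $B,B'\subseteq A$ such that
$$\tau|_{BB'}=\tau|_B\otimes\tau|_{B'},\qquad (B,\tau|_B,\mathrm H(B))\models\phi,\qquad (B',\tau|_{B'},\mathrm H(B'))\models\psi .$$
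By induction, the third component is irrelevant to formulas without $\to$. A subspace can be represented by $4^{|F|}$ spanning vectors. So validity in this model is decidable [15].

**Step 2: matching states with points.** Let $\rho$ have purifier $(R,\Psi)$, and put $A=F\cap\mathrm{dom}\,\rho$. Define
$$\Phi_\rho(X)=\mathrm{tr}_R\big(X\,\Psi|_{AR}\big)\quad(X\text{ Hermitian on }R),\qquad L(\rho)=\mathrm{im}\,\Phi_\rho .$$
The space $L(\rho)$ contains $\rho|_A$ and does not depend on the purifier. It has two further properties.

- $L(\rho\otimes\sigma)=L(\rho)\otimes L(\sigma)$, by taking the product of purifiers.
- If $\sigma\succeq\rho$ and $F\cap\mathrm{dom}\,\sigma=AB$, then $L(\sigma)\subseteq L(\rho)\otimes\mathrm H(B)$. Indeed, the purifier of $\sigma$ together with the added qubits purifies $\rho$. Contracting an element of $L(\sigma)$ with any element of $\mathrm H(B)$ therefore gives an element of $L(\rho)$.

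For $\lambda>0$, let $\Lambda_\lambda$ be the linear map on operators of one qubit that fixes $I$ and multiplies traceless operators by $\lambda$. Say that $\rho$ *matches* $(A,\tau,M)$ if some $\Lambda=\bigotimes_{q\in A}\Lambda_{\lambda_q}$ maps $\tau$ to $\rho|_A$ and $M$ onto $L(\rho)$.

Every state matches a point, by taking $\Lambda=\mathrm{id}$. Products of matching pairs match. If $\rho$ matches $z$ through $\Lambda$ and $\sigma\succeq\rho$, then $\sigma$ matches a point $z'\sqsupseteq z$ through $\Lambda\otimes\mathrm{id}$, by the second property above.

**Step 3: realising abstract extensions.** We claim the converse: if $\rho$ matches $z$ and $z\sqsubseteq z'$, then some $\sigma\succeq\rho$ matches $z'$.

After applying $\Lambda\otimes\mathrm{id}$, we may assume that $z'=(AB,\tau,M)$ with
$$\mathrm{tr}_B\,\tau=\rho|_A,\qquad M\subseteq L(\rho)\otimes\mathrm H(B).$$
Since $\Phi_\rho(I)=\rho|_A$, there is a linear right inverse $J$ of $\Phi_\rho$ on $L(\rho)$ with $J(\rho|_A)=I$. Choose $m_1,\dots,m_n$ spanning $M$ and summing to zero. Let $\Lambda^B_\varepsilon$ apply $\Lambda_\varepsilon$ to each qubit of $B$, and put
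$$\tau_k=\frac1n\,\Lambda^B_\varepsilon(\tau+\varepsilon m_k),\qquad T_k=(J\otimes\mathrm{id})(\tau_k).$$

As $\varepsilon\to0$, each $T_k$ tends to $I_{RB}/(n2^{|B|})$. Fix $\varepsilon>0$ so small that the partial transposes of all $T_k$ on $R$ are positive. These partial transposes are the Choi operators of the maps
$$\mathcal E_k(X)=\mathrm{tr}_R\big((X\otimes I)T_k\big),$$
which are therefore completely positive. Their sum preserves the trace, because $\sum_k\mathrm{tr}_B\,T_k=J(\rho|_A)=I$. Applying $\mathcal E_k$ to $\Psi$ gives, on $AB$, the operator $(\Phi_\rho\otimes\mathrm{id})(T_k)=\tau_k$.

Dilate the channel $\sum_k\mathcal E_k(\cdot)\otimes|k\rangle\langle k|_K$ to an isometry from $R$ to $BKG$, and store $G$ in fresh qubits outside $F$. Apply this isometry to $\Psi$, and let $\sigma$ be the result of tracing out $K$. Then $\sigma\succeq\rho$, and $K$ purifies $\sigma$. The marginal on $ABK$ is $\sum_k\tau_k\otimes|k\rangle\langle k|$. Hence
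$$\sigma|_{AB}=\Lambda^B_\varepsilon\tau,\qquad L(\sigma)=\mathrm{span}\{\tau_k\}=\Lambda^B_\varepsilon M .$$
So $\sigma$ matches $z'$, proving the claim.

Applied to the state with empty domain, the claim shows that every point is matched by a state. The variables of that state outside $F$ can be chosen to avoid any finite set.

**Step 4: matching preserves truth.** We show by induction that a state and a matching point satisfy the same flat formulas with atoms $\mathbf D,\mathbf U$ over $F$.

The maps $\Lambda$ are invertible, unital and trace-preserving, and act qubit by qubit. They therefore preserve and reflect both uniformity and factorisation of marginals. This handles the atoms. Lattice connectives are immediate.

For $\to$, use Steps 2 and 3. For $-\!\ast$, use that products of matching pairs match, and that every point disjoint from $A$ is matched by a state disjoint from $\rho$.

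For $\phi\ast\psi$, flatness means that neither operand contains $\to$. By Proposition V.1, the two factors can be taken on subsets of $A$. For $B\subseteq A$, the state $\rho|_B$ matches a point $(B,\tau|_B,M_B)$ for a suitable $M_B$. The component $M_B$ is irrelevant to the operands, so the induction hypothesis applies.

Every state matches a point, and every point is matched by a state. Validity in the quantum model thus coincides, for these formulas, with validity in the decidable model of Step 1. ∎
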